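\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cl}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\bx}{\mathbf x}
\newcommand{\dahc}{\ddot{\mathfrak H}^{\mathfrak c}}
\newcommand{\sdaha}{\ddot{\mathfrak H}^-}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Spin Calogero-Moser spaces of type $B$]
{Spin Calogero-Moser spaces of type $B$:\\ singularities and simple modules}
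\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The even center of the rational double affine Hecke-Clifford algebra of type $B$ is identified with the coordinate ring of a quiver variety for a product of two symplectic groups. All singularities of this variety are determined: they are given by explicit cones of square-zero matrices. The number of simple modules with any given central character is shown to be the Euler characteristic of a Milnor fiber, and to be a binomial coefficient. The spin analogues of the Calogero-Moser families are described in types $B$ and $D$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{}
When one of its parameters vanishes, a rational Cherednik algebra is finite over its center, and its representation theory is governed by the spectrum of the center, the Calogero-Moser space. In types $A$ and $B$, Etingof and Ginzburg \cite{EG} realized this space as a quiver variety. In type $B$ its singularities are described in \cite{BMS}. The partition of the baby Verma modules \cite{Gor} by central character, into so-called Calogero-Moser families, is described in \cite{GM,BT}.

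Wang \cite{W} introduced a spin version of this algebra for the symmetric group. Khongsap and Wang \cite{KW2} then constructed the rational double affine Hecke-Clifford algebras (DaHCa) $\dahc_W$ and the spin algebras (sDaHa) $\sdaha_W$ of types $B$ and $D$. They proved PBW theorems, found large central subalgebras, and expected a rich representation theory tied to geometry. The center itself and the simple modules were left open. The usual arguments do not carry over, since they rest on a Poisson bracket on the center. That bracket comes from an extra deformation parameter, and no such parameter is known here.

\subsection{}
In this paper we solve these problems in type $B_n$, for all parameters $u,v$ with $u\ne0$. Put $t=v/(\sqrt2\,u)$. Let $V_0,V_1$ be symplectic vector spaces of dimension $2n$. Consider a vector $w\in V_0$ and two odd self-adjoint operators $A,B$ on $V_0\oplus V_1$ such that
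\begin{equation}\label{eq:main}
AB+BA=t-1+w\wedge ABw\ \text{ on }V_0,\qquad AB+BA=t\ \text{ on }V_1 .
\end{equation}
Let $\M_t$ be the affine quotient of the variety of solutions by $\Sp(V_0)\times\Sp(V_1)$.

The singularities of $\M_t$ will be described by cones $T_{a,r}$ of dimension $a(a+r)$, see Definition~\ref{def:T}. For even $r$ the index $a$ is even, and $T_{a,r}$ consists of the self-adjoint operators $E$ on a symplectic space of dimension $2a+r$ with $E^2=0$ and $\operatorname{rank}E\le a$. These cones also occur in local models of unitary Shimura varieties \cite[\S5]{PR} and in twisted affine Schubert varieties \cite{HK}.

Throughout, modules are $\Z_2$-graded, and simple modules are counted up to isomorphism and parity shift.

\begin{theorem}\label{th:main}
Let $u\neq0$, and let $\mathcal Z$ be the even center of $\dahc_{B_n}(u,v)$, or equivalently of $\sdaha_{B_n}(u,v)$.
\begin{enumerate}
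\item We have $\Spec\mathcal Z\cong\M_t$.
\item If $\M_t$ is singular, then $r=|t|$ is an integer. Each singular point has a type $a\ge2$, and there $\M_t$ is analytically isomorphic to $T_{a,r}\times\C^{2n-a(a+r)}$. The types which occur are exactly those for which $a(a+r)$ is even and at most $2n$.
\item There is exactly one simple module over each smooth point. Over a singular point of type $a$ the number of simple modules is
\[
\binom{a+\lfloor r/2\rfloor}{\lfloor a/2\rfloor}.
\]
\item The simple modules on which all $x_i^2$ and $y_i^2$ act nilpotently are indexed by the partitions of $n$. Two of them have the same central character if and only if the multisets $\{(t+2c(\square))^2\}$ of the two partitions coincide, where $c(\square)$ is the content of a box.
\end{enumerate}
\end{theorem}

Over the smooth locus the algebra is moreover Morita equivalent to the Clifford algebra of an explicit quadratic form on $V_1$. The numbers $t/2+c(\square)$ in (4) are also the coordinates of the central characters of type $B$ graded Hecke algebras that appear in the work of Slooten \cite{Sl} and in Ciubotaru's spin Springer correspondence \cite{Ci}. Thus (4) can be read as a spin counterpart of the comparison in \cite{GM} between Calogero-Moser families and Hecke algebras.

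\subsection{}
We work with the odd double affine Hecke algebra of \cite{KW4} (see also \cite{BB}), which turns out to be Morita equivalent to $\dahc_{B_n}$. Several ideas are adapted from the nonspin theory: the comparison with matrices on an open chart and a trace argument \cite{EG}, the use of slices for quiver varieties \cite{CB}, and reduction to parabolic subalgebras \cite{BE}. Quiver varieties for classical groups arise in \cite{Li} as fixed loci of involutions. Ours differ from those by the term $w\wedge ABw$.

Two points have no nonspin counterpart. For odd $r$, the deformation theory of \eqref{eq:main} has an extra obstruction, which is responsible for the odd types $a$. Also, parabolic reduction does not lead to a tensor product of algebras, so the simple modules have to be compared by a different argument.

\subsection{}
We do not compute the dimensions of the simple modules over singular points. In type $D$ we determine the even center and the families, but not the number of simple modules over each point. The DaHCa of type $A$ is not considered.

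\subsection{}
Section~\ref{sec:odd} introduces the odd algebra and its localization. The quiver variety and its singularities are studied in Section~\ref{sec:quiver}, and the variety is compared with the center in Section~\ref{sec:center}. Section~\ref{sec:simple} treats the simple modules and completes the proof of Theorem~\ref{th:main}. Type $D$ is discussed in Section~\ref{sec:D}. Several computational proofs are deferred to the Appendix (Section~\ref{sec:app}).

\section{The odd double affine Hecke algebra}\label{sec:odd}

In this section we replace the DaHCa by a smaller algebra, and describe a localization of the latter as a Clifford algebra. We write $\{g,g'\}=gg'+g'g$.

\subsection{A superalgebra isomorphism}
Let $\Cl_n$ be the Clifford algebra on odd generators $c_i$ with $c_i^2=1$. The algebra $\dahc_{B_n}(u,v)$ of \cite{KW2} is generated by $\Cl_n$, two polynomial algebras $\C[x_1,\dots,x_n]$ and $\C[y_1,\dots,y_n]$, and the Weyl group $W$ of type $B_n$. The group acts on the $c_i,x_i,y_i$ by signed permutations. The element $c_i$ anticommutes with $x_i$, and commutes with the other $x_j$ and with all $y_j$. If $\tau_i$ denotes the $i$th sign change, the remaining relations are, for $j\neq i$,
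\begin{align*}
[y_j,x_i]&=u\big(1+c_jc_i-(1-c_jc_i)\tau_i\tau_j\big)s_{ij},\\
[y_i,x_i]&=-u\sum_{k\ne i}\big(1+c_kc_i+(1-c_kc_i)\tau_i\tau_k\big)s_{ik}-\sqrt2\,v\tau_i .
\end{align*}
We use three results of \cite{KW2}. Multiplication identifies $\C[x]\otimes(\Cl_n\rtimes\C W)\otimes\C[y]$ with $\dahc_{B_n}$. Symmetric polynomials in the $x_i^2$, and in the $y_i^2$, are central. Finally, $\dahc_{B_n}\cong\Cl_n\otimes\sdaha_{B_n}$. Tensoring with $\Cl_n$ changes neither the even center nor the number of simple modules with a given central character.

\begin{definition}[cf.\ \cite{KW4}]
Let $t$ be an indeterminate. The $\C[t]$-superalgebra $H=H_n$ is generated by odd elements $\xi_i,\eta_i$ $(1\le i\le n)$ and the even group $S_n$, which permutes the $\xi_i$ and the $\eta_i$, subject to
\[
\{\xi_i,\xi_j\}=\{\eta_i,\eta_j\}=0,\quad \{\xi_i,\eta_j\}=s_{ij}\ \ (i\ne j),\qquad
\{\xi_i,\eta_i\}=t+\sum_{k\ne i}s_{ik}.
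\]
Its even center is denoted by $Z=Z_n$. We put $X_i=\xi_i^2$ and $Y_i=\eta_i^2$.
\end{definition}

\begin{proposition}\label{prop:iso}
For $u\ne0$ and $t_0=v/(\sqrt2u)$ we have $\dahc_{B_n}(u,v)\cong\Cl_{2n}\otimes H/(t-t_0)$. Here $X_i$ and $Y_i$ correspond to nonzero multiples of $x_i^2$ and $y_i^2$. The elements $\xi^\alpha\sigma\eta^\beta$, with $\alpha,\beta\in\Z_+^n$ and $\sigma\in S_n$, form a $\C[t]$-basis of $H$.
\end{proposition}

The proof is given in the Appendix. It follows that $H$ is a finite free module over the central subalgebra
\[
\mathcal P=\C[t]\otimes\C[X]^{S_n}\otimes\C[Y]^{S_n}.
\]
Let $\iota$ be the involution of $H$ which exchanges $\xi_i$ and $\eta_i$ and fixes $S_n$. We grade $H$ by $\deg\xi_i=1$, $\deg\eta_i=-1$, and we filter it by the degree in the $\eta_i$. In $\gr H$ the $\xi_i$ anticommute with the $\eta_j$, and the even center of $\gr H$ is $\C[t][X,Y]^{S_n}$.

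\subsection{A localization}
Put $\delta=\prod_{i\ne j}(X_i-X_j)\in\mathcal P$. In $H[\delta^{-1}]$ we define
\[
\gamma_{ij}=\frac{\xi_i-\xi_j}{X_i-X_j},\qquad
\vartheta_i=\eta_i-\sum_{j\ne i}\gamma_{ij}s_{ij},\qquad
b_i=\vartheta_i-\sum_{j\neq i}\frac{\xi_j}{X_i-X_j},
\]
and $\rho_i=\sum_{j\ne i}(X_i-X_j)^{-1}$, $q_i=b_i^2$. The next three lemmas are proved in the Appendix.

\begin{lemma}\label{lem:loc}
We have $\{\vartheta_i,\xi_i\}=t$, and for $i\ne j$,
\[
\{\vartheta_i,\xi_j\}=0,\qquad \{\vartheta_i,\vartheta_j\}=-\frac{2(X_i+X_j)}{(X_i-X_j)^2}.
\]
\end{lemma}

Hence the $q_i$ commute with all $\xi_j$ and $b_j$. Let $R=\C[t,X,q][\delta^{-1}]$, and let $\mathcal V$ be the free $R$-module with basis $\xi_i,b_i$. By Proposition~\ref{prop:iso},
\[
H[\delta^{-1}]=\Cl(\mathcal V)\rtimes S_n,\qquad Z[\delta^{-1}]=R^{S_n},
\]
where $\Cl(\mathcal V)$ is the Clifford algebra of the form $m\mapsto m^2$. Let $e\in\C S_n$ be the symmetrizing idempotent. As $S_n$ acts freely on $\Spec R$, we have $eHe[\delta^{-1}]=\Cl(\mathcal V^{S_n})e$. Put
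\[
\xi=\sum_i\xi_i,\qquad\eta=\sum_i\eta_i,\qquad h=\sum_i\xi_i\eta_i .
\]
Note that $\iota(he)+he\in\C[t]e$. Let $\omega$ be the symplectic form on $\mathcal V$ whose only nonzero values on the basis are $\omega(b_i,\xi_i)=-\omega(\xi_i,b_i)=1$.

\begin{lemma}\label{lem:z}
We have $\eta e=\sum_i(b_i+\rho_i\xi_i)e$. Also $[h,me]=(zm)e$ for $m\in\mathcal V^{S_n}$, where $z$ is the operator on $\mathcal V$ given by
\begin{align}
z\xi_j&=t\xi_j-2X_jb_j-2\sum_{i\ne j}\frac{X_j\xi_i}{X_i-X_j},\label{eq:z1}\\
zb_j&=2q_j\xi_j-tb_j-2\sum_{i\ne j}\frac{X_ib_i+(\rho_iX_i-\rho_jX_j)\xi_i}{X_i-X_j}.\label{eq:z2}
\end{align}
Moreover $\{m,m'\}=\omega(m,zm')$ for $m,m'\in\mathcal V$.
\end{lemma}

\subsection{Some central elements}
Put $\zeta_i=t/2+\sum_{j<i}s_{ij}-\xi_i\eta_i$. These elements and $S_n$ generate a degenerate affine Hecke algebra (cf.\ \cite{KW4}).

\begin{lemma}\label{lem:zeta}
The $\zeta_i$ commute, and all symmetric polynomials in $\zeta_1^2,\dots,\zeta_n^2$ lie in $Z$.
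\end{lemma}

\section{A quiver variety for symplectic groups}\label{sec:quiver}

This section is independent of the previous one. Its goal is a local description of the total space of the varieties $\M_t$.

\subsection{The definition of the variety $\M$}
Let $V=V_0\oplus V_1$ be the orthogonal sum of two symplectic spaces of dimension $2n$. We write $\omega$ for the form, $\dagger$ for the adjoint and $\Pi$ for the parity operator. Let $G=\Sp(V_0)\times\Sp(V_1)$, with Lie algebra $\mathfrak g$. For $m,m'\in V$ define the self-adjoint operator
\[
m\wedge m'=\omega(m',-)\,m-\omega(m,-)\,m'.
\]
For any self-adjoint $\theta$ we have
\begin{equation}\label{eq:wedge}
\{\theta,m\wedge m'\}=\theta m\wedge m'+m\wedge\theta m',\qquad
\tr\big(\theta(m\wedge m')\big)=2\omega(\theta m',m).
\end{equation}

Let $\mathfrak a$ be the space of triples $(A,B,w)$, where $A,B$ are odd self-adjoint operators and $w\in V_0$. Let $\mathfrak e$ be the space of even self-adjoint operators. Let $\Lambda$ act by $t-1$ on $V_0$ and by $t$ on $V_1$. We define
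\[
\Phi:\C\times\mathfrak a\to\mathfrak e,\qquad \Phi(t,A,B,w)=AB+BA-\Lambda-w\wedge ABw,
\]
and $\M=\Phi^{-1}(0)/\!/G$, with the reduced structure. A \emph{word} is a product of letters $A,B$.

Applying $\Phi=0$ to $w$ gives $(AB+BA)w\in\C w$. Hence $(A,B,w)\mapsto(B,A,\sqrt{-1}\,w)$ induces an involution of $\M$, again denoted by $\iota$. The operator $A^2$ has the same characteristic polynomial on $V_0$ and $V_1$. By self-adjointness, this is the square of a monic polynomial $f_A$ of degree $n$. We define $f_B$ likewise. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:finite}
The morphism $(t,f_A,f_B):\M\to\C^{2n+1}$ is finite.
\end{lemma}

\begin{lemma}\label{lem:wedge}
Consider a solution of $\Phi=0$ over a commutative $\C$-algebra, and let $V'$ be the span of the vectors $\alpha w$, for all words $\alpha$. Let $d\Phi$ be the differential with $t$ fixed. If $m,m'\in V'$ have the same parity, then $m\wedge m'=d\Phi(\dot A,\dot B,\dot w)$ for some $\dot A,\dot B\in V'\wedge V'$ and $\dot w\in V'$.
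\end{lemma}

\subsection{The closed orbits}
\begin{lemma}\label{lem:L}
Fix $t\in\C$. A finite-dimensional superspace with odd operators $A,B$ satisfying $AB+BA=\Lambda$ is zero unless $t\in\Z$. If $t\in\Z$, it is a direct sum of copies of one simple object $L$. With $r=|t|$, we have $\dim L_0=r$ and $\dim L_1=r\pm1$. The space $L$ has a nondegenerate even symmetric form for which $A,B$ are self-adjoint, and these operators are nilpotent. The kernel of $AB-BA$ on $L_0$ has dimension $0$ for even $r$ and $1$ for odd $r$.
\end{lemma}

\begin{proof}
The operator $h_0=\Pi(AB-BA)$ satisfies $[h_0,A]=A$ and $[h_0,B]=-B$. So $A,B$ are nilpotent, and a simple object has a basis $l_j=A^jl_0$ with $Bl_0=0$ and $Bl_j=\beta_jl_{j-1}$. The relation says that $\beta_j+\beta_{j+1}$ is the value of $\Lambda$ on $l_j$.

If $l_0$ is even, then $\beta_{2i}=i$ and $\beta_{2i+1}=t-1-i$. This forces $t\in\Z_{>0}$ and the dimensions $(r,r-1)$. If $l_0$ is odd, then $\beta_{2i}=-i$ and $\beta_{2i+1}=t+i$. This forces $t\in\Z_{\le0}$ and the dimensions $(r,r+1)$. In a self-extension of $L$, the lowest generalized eigenspace of $h_0$ is killed by $B$. So $h_0=-\Pi\Lambda$ is scalar there, and the extension splits.

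By uniqueness $L$ is self-dual, and its form is symmetric because $\dim L$ is odd. On $L_0$ the operator $AB-BA=h_0$ is skew-adjoint with distinct eigenvalues. This gives the last claim.
\end{proof}

Let $p\in\M$ lie over $t_0$, and let $\bx=(A,B,w)$ belong to the closed orbit over $p$. Let $V'$ be as in Lemma~\ref{lem:wedge}, and let $I$ be the radical of $\omega|_{V'}$. The flag $I\subset I^\perp$ is stable under $A,B$, and $w\in I^\perp$. So $\bx$ has a limit under an associated one-parameter subgroup. In this limit $w$ generates a subspace of dimension $\dim V'-\dim I$. Since the orbit is closed, $I=0$. By Lemma~\ref{lem:L},
\[
V=V'\oplus V'',\qquad V''=(V')^\perp=L\otimes U,
\]
where $U$ is a symplectic space of some dimension $2k$. The stabilizer of $\bx$ is $\Sp(U)$. We call $p$ \emph{free} if $k=0$. This is the case if $t_0\notin\Z$, and also if $f_A(0)\ne0$.

\subsection{The local models}
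\begin{definition}\label{def:T}
Let $a\ge2$ and $r\ge0$ be integers with $a(a+r)$ even, and put $k=\lfloor a/2\rfloor$. Let $N$ be a symplectic space of dimension $4k+2\lceil r/2\rceil$. Consider $\varepsilon\in\C$ and self-adjoint operators $E$ on $N$ with
\[
E^2=\varepsilon E,\qquad \tr E=2k\varepsilon,\qquad \operatorname{rank}E\le2k .
\]
The reduced variety $\mathcal T_{a,r}$ consists of
\begin{enumerate}
\item[(i)] all such pairs $(\varepsilon,E)$, if $r$ is even;
\item[(ii)] those with $Ey_0=0$ for a fixed vector $y_0\ne0$, if $r$ is odd and $a$ is even;
\item[(iii)] the triples $(\varepsilon,E,y)$ with $y\in N$ and $Ey=0$, if $r$ and $a$ are odd.
\end{enumerate}
The reduced fiber $\varepsilon=0$ is denoted by $T_{a,r}$.
\end{definition}

For example, $T_{2,0}$ is the ordinary double point of dimension $4$. In general, consider the linear maps $\varphi:U\to N$ with $\varphi^\dagger\varphi=\varepsilon$. In cases (ii) and (iii) impose also $\varphi^\dagger y_0=0$ and $\varphi^\dagger y=0$, respectively. By the first fundamental theorem of invariant theory, the quotient of this variety by $\Sp(U)$ is $\mathcal T_{a,r}$, via $E=\varphi\varphi^\dagger$.

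In case (i), the fiber $\varepsilon=1$ is the variety of nondegenerate $2k$-dimensional subspaces of $N$. Its Euler characteristic is $\binom{\dim N/2}{k}$, by counting torus fixed points. In case (iii) the fiber is a vector bundle over this variety. In case (ii) it is an affine bundle over the analogous variety for $y_0^\perp/\C y_0$. In all cases the fiber has dimension $a(a+r)$ and Euler characteristic
\begin{equation}\label{eq:chi}
\chi_{a,r}=\binom{a+\lfloor r/2\rfloor}{\lfloor a/2\rfloor}.
\end{equation}
These numbers exceed $1$ and increase strictly with $a$. Since $\mathcal T_{a,r}$ is a cone, this fiber is homotopy equivalent to the Milnor fiber of $\varepsilon$ at the origin.

\subsection{The local structure of $\M$}
\begin{theorem}\label{th:local}
At a free point, the morphism $t:\M\to\C$ is smooth of relative dimension $2n$. At a point $p$ with $k\ge1$, put $r=|t_0|$. Then for some $a$ with $\lfloor a/2\rfloor=k$ there is an isomorphism of analytic germs
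\[
(\M,p)\cong(\mathcal T_{a,r},0)\times(\C^{2n-a(a+r)},0)
\]
under which $t-t_0=\varepsilon$. We call $a$ the \emph{type} of $p$.
\end{theorem}

\begin{proof}
\emph{Step 1: the tangent complex.} Consider the complex $\mathfrak g\to\mathfrak a\to\mathfrak e$ given by the action on $\bx$ and by $d\Phi$. It is the direct sum of three blocks. These consist of the operators on $V'$ together with $\dot w\in V'_0$, the operators on $V''$, and the mixed operators together with $\dot w\in V''_0$.

In the first block $H^0=0$, and $H^2=0$ by Lemma~\ref{lem:wedge}. So $K:=H^1$ has dimension
\[
\dim V'_0-(\dim V_0'-\dim V_1')^2=2n-2k(2k+r).
\]
For $k=0$ this proves the first assertion. Assume now that $k\ge1$.

Consider the deformation complex $\End(L)_0\to\End(L)_1^{\oplus2}\to\End(L)_0$ of $L$. It has $H^0=\C$ and $H^1=0$ by Lemma~\ref{lem:L}. Counting dimensions gives $H^2=\C$, and this is detected by the supertrace. The second block is obtained by tensoring this complex with $\End U$ and taking the fixed part of the involution given by adjoints. So it has $H^1=0$ and $H^2=\wedge^2U$. The class of $\partial\Phi/\partial t$ in $H^2$ is $\pm1_U$.

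The mixed block is the tensor product of a complex with $U$. It has $H^0=0$, $H^1=N'\otimes U$ and $H^2=O\otimes U$ for some vector spaces $N'$ and $O$. Counting dimensions gives
\begin{equation}\label{eq:euler}
\dim N'-\dim O=4k+r.
\end{equation}

\emph{Step 2: the quadratic term.} Let $\Pi''$ be $\Pi$ on $V''$ and $0$ on $V'$. The function $\tr(\Pi''\Phi)$ on $\mathfrak a$ has a critical point at $\bx$. Let $Q$ be its Hessian on the mixed block $\mathfrak a_{\rm mix}$. Write a mixed vector as $(\alpha+\alpha^\dagger,\beta+\beta^\dagger,l)$, with $\alpha,\beta:V''\to V'$ odd and $l\in V_0''$. Up to a nonzero factor, the value of $Q$ on it is
\[
\str(\alpha^\dagger\beta)+\omega(\alpha l,Bw)+\omega(\beta Al,w)+\omega(l,ABl).
\]
The first term pairs $\alpha|_{V_i''}$ perfectly with $\beta|_{V_i''}$ for $i=0,1$. The second term involves only $\alpha|_{V_0''}$, so it is absorbed by a shift of $\beta|_{V''_0}$ linear in $l$. The third is absorbed in the same way by a shift of $\alpha|_{V''_1}$. The last term is $\frac12\omega(l,(AB-BA)l)$. By Lemma~\ref{lem:L}, the radical of $Q$ is zero for even $r$, and is isomorphic to $U$ for odd $r$.

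Differentiating the equivariance of $\Phi$, we get
\[
Q(g\cdot\bx,\dot\bx)=\tr\big([\Pi'',g]\,d\Phi(\dot\bx)\big)\qquad(g\in\mathfrak g_{\rm mix},\ \dot\bx\in\mathfrak a_{\rm mix}),
\]
and $g\mapsto[\Pi'',g]$ is an isomorphism $\mathfrak g_{\rm mix}\to\mathfrak e_{\rm mix}$. Therefore, in the mixed block, $\ker d\Phi=(\mathfrak g\cdot\bx)^\perp$, and $\operatorname{coker}d\Phi$ is dual to $\mathfrak g\cdot\bx\cap\operatorname{rad}Q$. Thus $Q$ descends to $N'\otimes U$, where it is the product of $\omega_U$ with a skew form $\Omega$ on $N'$. Moreover, $\operatorname{corank}\Omega+\dim O$ is $0$ for even $r$ and $1$ for odd $r$. By \eqref{eq:euler} there are three cases:
\begin{enumerate}
\item[(i)] $r$ is even, $O=0$, and $\Omega$ is nondegenerate of rank $4k+r$;
\item[(ii)] $r$ is odd, $O=0$, $\dim N'=4k+r$, and $\Omega$ has corank $1$;
\item[(iii)] $r$ is odd, $O=\C$, and $\Omega$ is nondegenerate of rank $4k+r+1$.
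\end{enumerate}

\emph{Step 3: the local equations.} We restrict $\Phi$ to a Luna slice \cite{Lu}, and solve by formal iteration those components of $\Phi=0$ that lie in the image of $d\Phi$. The variables which remain are $\varepsilon=t-t_0$, a point of $K$, and $\varphi\in N'\otimes U$. The equations which remain take values in $(O\otimes U)\oplus\wedge^2U$. The formal neighborhood of $p$ is the quotient of their zero set by $\Sp(U)$.

Let $\varphi_i\in U$ be the components of $\varphi$. Let $\mathcal O$ be the complete ring of invariants, which is generated by $\varepsilon$, the coordinates on $K$, and the $\omega(\varphi_i,\varphi_j)$. We choose the slice and all complements so that the associated projections act trivially on the factors $U$ and $\End U$. Consider the operators on $V$ whose three blocks have entries in
\[
\mathcal O,\qquad \C[[\varepsilon]]\,1_U+\sum_{i,j}\mathcal O\,\varphi_i\otimes\varphi_j,\qquad \sum_i\mathcal O\,\varphi_i,
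\]
respectively. They form a ring which is stable under the projections. The iteration therefore stays in this ring, and in the corresponding module for $w$. View $\varphi$ as a map $U\to N'$. After division by a unit, the equations become
\begin{equation}\label{eq:kur}
y\circ\varphi=0,\qquad \varphi^*F=\varepsilon\,\omega_U .
\end{equation}
Here $y\in\operatorname{Hom}(N',O)\otimes\mathcal O$ vanishes at the origin. Also $F$ is a skew form on $N'$ with coefficients in $\mathcal O$, and $F(0)$ is a nonzero multiple of $\Omega$.

In all three cases $\Omega$ has the largest possible rank. So $F$ is congruent to $\Omega$ over $\mathcal O$, and an equivariant change of the variable $\varphi$ gives $F=\Omega$. In cases (i) and (ii) we obtain $\mathcal T_{2k,r}\times K$, where in case (ii) we identify $N'$ with $y_0^\perp\subset N$.

In case (iii), Step 4 will show that the differential $dy:K\to(N')^*$ is surjective. We can then use the components of $y$ as part of a coordinate system in place of the coordinates on $K$. This gives the product of $\mathcal T_{2k+1,r}$ with a smooth germ of dimension
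\[
\dim K-(4k+r+1)=2n-(2k+1)(2k+1+r).
\]
Finally, a formal isomorphism over $\C[[\varepsilon]]$ yields an analytic one by Artin's approximation theorem \cite{Ar}.

\emph{Step 4: surjectivity in case} (iii). Suppose that a nonzero $n'\in N'$ is killed by $dy(K)$. Choose $u_1,u_2\in U$ with $\omega(u_1,u_2)\ne0$. Let $\dot\bx\in\ker d\Phi$ be a vector of the form $(\cdots)\otimes u_2$ which represents $n'\otimes u_2$. Let $\theta\in\mathfrak e_{\rm mix}$ be a nonzero element of the form $(\cdots)\otimes u_1$ which is orthogonal to the image of $d\Phi$ for the trace form.

We claim that $\theta$ is injective on $L\otimes u_2$. Let $l\in V''$ be homogeneous with $\theta l=0$, and let $m\in V'$ have the opposite parity. By \eqref{eq:wedge}, the variations $\dot B=m\wedge l$ and $\dot A=m\wedge l$ give
\[
\omega\big(\theta Al,\,m+\omega(m,w)w\big)=0,\qquad\omega(\theta Bl,m)=0 .
\]
So $\ker\theta\cap V''$ is stable under $A$ and $B$. The claim follows because $L$ is simple.

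Let $\mathfrak a'$ and $\mathfrak e'$ denote the first blocks. The functional $s\mapsto\tr(\theta\,d^2\Phi(s,\dot\bx))$ on $\mathfrak a'$ vanishes on $K$ by the choice of $n'$. It vanishes on the orbit directions by equivariance. Hence it equals $s\mapsto-\tr(\theta'd\Phi(s))$ for some $\theta'\in\mathfrak e'$.

Now work over $\C[\epsilon]/(\epsilon^2)$ with the solution $\bx+\epsilon\dot\bx$. Let $V'_\epsilon$ be the submodule generated by its vector $w+\epsilon\dot w$. By the choice of $\theta'$, the operator $\theta+\epsilon\theta'$ is orthogonal to $d\Phi(s)$ whenever $s$ lies in $\mathfrak a'$ modulo $\epsilon$. Lemma~\ref{lem:wedge} gives
\[
\omega\big((\theta+\epsilon\theta')m,m'\big)=0\qquad(m,m'\in V'_\epsilon).
\]
Suppose that $m\in V'_\epsilon$ is divisible by $\epsilon$. Then $m=\epsilon(m_1+l)$ with $m_1\in V'$ and $l\in L\otimes u_2$. The last equation gives $\theta l=0$, so $l=0$ by the claim.

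Thus $V'_\epsilon$ is the graph of $\epsilon\psi$ for an even linear map $\psi:V'\to V''$. The element $1-\epsilon(\psi-\psi^\dagger)$ of $G$ moves it to $V'[\epsilon]$, and so removes the mixed part of the solution. Therefore $\dot\bx\in\mathfrak g\cdot\bx$ and $n'=0$, a contradiction.
\end{proof}

Let $\chi(p)$ be the Euler characteristic of the Milnor fiber of the function $t$ at $p\in\M$.

\begin{corollary}\label{cor:local}
We have $\chi(p)=1$ at free points, and $\chi(p)=\chi_{a,r}$ at points of type $a$. Every irreducible component of $\M$ has dimension $2n+1$.
\end{corollary}

\begin{proof}
The first statement follows from \eqref{eq:chi}. On a component without free points, $t$ would be constant. It would then be locally constant on $\M$ near a general point of that component, contrary to Theorem~\ref{th:local}.
\end{proof}

\section{The even center}\label{sec:center}

We now identify $\Spec Z$ with $\M$. This is done first on one open chart. The involutions $\iota$ then supply a second chart.

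\subsection{An open chart}
Let $\M^\circ\subset\M$ be the open set where $f_A$ has simple roots $X_1,\dots,X_n$. For a solution over $\M^\circ$, let $w_i$ and $B_{ij}$ be the components of $w$ and $B$ with respect to the generalized eigenspaces of $A^2$. Put $b_i=B_{ii}w_i$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:chart}
\begin{enumerate}
\item The operator $B_{ii}^2$ is a scalar $q_i$. The functions $t,X_i,q_i$ give an isomorphism $\M^\circ\cong\Spec R^{S_n}$.
\item The assignment $Aw_i\mapsto\xi_i$, $b_i\mapsto b_i$ identifies $(V_1,\omega)$ with $(\mathcal V,\omega)$. It takes $AB-BA$ to $z$, the vector $Aw$ to $\xi$, and $Bw$ to $\sum_i(b_i+\rho_i\xi_i)$.
\item Replace $q_i$ by $s^2q_i$, and use the basis $w_i,Aw_i,b_i/s,Ab_i/s$ of $V$. Then $A$ does not depend on $s$. As $s\to\infty$, the operator $B/s$ tends to the block diagonal operator which anticommutes with $A$ and sends $w_i\mapsto b_i/s\mapsto q_iw_i$.
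\end{enumerate}
\end{lemma}

By Lemma~\ref{lem:finite} and Corollary~\ref{cor:local}, every component of $\M$ meets $\M^\circ$. So $\M$ is irreducible. From $R^{S_n}=Z[\delta^{-1}]$ we get an isomorphism $j$ from the function field $\C(\M)$ onto the fraction field of $Z$. From now on we write $z$ for $AB-BA$ on $V_1$.

\begin{lemma}\label{lem:swap}
We have $j\circ\iota^*=\iota\circ j$.
\end{lemma}

\begin{proof}
Put $F_l=\omega(Aw,z^{2l+1}Aw)$ for $l\ge0$. Then $\iota^*F_l=\omega(Bw,z^{2l+1}Bw)$. By Lemmas~\ref{lem:z} and \ref{lem:chart},
\[
j(F_l)e=\{\xi,(\ad h)^{2l}\xi\}e,\qquad j(\iota^*F_l)e=\{\eta,(\ad h)^{2l}\eta\}e .
\]
These two elements are exchanged by $\iota$. It remains to show that $t$ and the $F_l$ generate $\C(\M)$. For this it suffices that they separate the points of a dense open set.

By Lemma~\ref{lem:chart}(3), at a general point $Aw$ is a cyclic vector for $z$, and no two eigenvalues of $z$ differ by $2$. The $F_l$ give the Gram matrix of the vectors $z^iAw$. So they determine $(V_1,\omega,z,Aw)$ up to isomorphism.

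Consider the operators $X=A^2$ and $P=AB=(z+t)/2$ on $V_1$. We have $[X,P]=A[A,AB+BA]=X-Aw\wedge XBw$. Also $XBw+PAw\in\C Aw$, because $(AB+BA)w\in\C w$. Hence
\[
[X,P]-X=Aw\wedge PAw .
\]
By the condition on the eigenvalues, this linear equation determines $X$. Its eigenvalues are the $X_i$, and the $i$th diagonal block of $P$ has determinant $X_iq_i$. So the point is determined.
\end{proof}

\subsection{The center and the spherical subalgebra}
\begin{theorem}\label{th:center}
\begin{enumerate}
\item The map $j$ restricts to an isomorphism $\C[\M]\cong Z$. It takes $f_A$ and $f_B$ to the monic polynomials with roots $X_i$ and $Y_i$.
\item We have $\gr Z=\C[t][X,Y]^{S_n}$. For each $t_0\in\C$, the even center of $H/(t-t_0)$ is $Z/(t-t_0)=\C[\M_{t_0}]$.
\item Over the open set of free points, $eHe$ is the Clifford algebra of the vector bundle $V_1$ with the quadratic form $\frac12\omega(m,zm)$.
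\end{enumerate}
\end{theorem}

\begin{proof}
Let $f\in\C[\M]$. Then $j(f)\in Z[\delta^{-1}]$. By Lemma~\ref{lem:swap}, also $j(f)\in Z[\iota(\delta)^{-1}]$. The elements $\delta$ and $\iota(\delta)$ of $\mathcal P$ are coprime, and $H$ is free over $\mathcal P$. Hence $j(f)\in Z$. The statement on $f_A$ holds by construction, and that on $f_B$ follows by Lemma~\ref{lem:swap}.

By Lemma~\ref{lem:chart}(3), the part of $\frac14\tr(A^{2l}B^{2l'})$ of highest degree in $q$ is $\sum_iX_i^lq_i^{l'}$. So the symbol of its image in $Z$ is $\sum_iX_i^lY_i^{l'}$. By a theorem of Weyl, these power sums generate $\C[X,Y]^{S_n}$. Hence the symbols of $j(\C[\M])$ fill the even center of $\gr H$. This proves (1) and the formula for $\gr Z$. The same comparison of symbols applies to $H/(t-t_0)$. As $\gr(Z/(t-t_0))$ is a domain, the fiber is reduced. This proves (2).

Over $\M^\circ$, statement (3) holds by Lemmas~\ref{lem:z} and \ref{lem:chart}. The isomorphism sends $z^lAw$ to $(\ad h)^l\xi e$, and $z^lBw$ to $(\ad h)^l\eta e$. Conjugating it by $\iota$, and multiplying by $\sqrt{-1}$ on $V_1$, we obtain an isomorphism over $\iota(\M^\circ)$. This one also sends $z^lBw$ to $(\ad h)^l\eta e$. These vectors span $V_1$ generically, so the two isomorphisms agree on the overlap.

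The complement of $\M^\circ\cup\iota(\M^\circ)$ has codimension $2$. The Clifford algebra is locally free on the smooth set of free points, and $eHe$ is a projective $\mathcal P$-module. So sections of both extend across this complement, and (3) follows.
\end{proof}

\section{The simple modules}\label{sec:simple}

For $p\in\M=\Spec Z$, let $\nu(p)$ be the number of simple modules of the finite-dimensional superalgebra $H/\mathfrak m_pH$. The aim of this section is the equality $\nu(p)=\chi(p)$. We reduce it to the fixed points of the grading, where both sides count partitions.

\subsection{Two lemmas}
\begin{lemma}\label{lem:trace}
Let $D$ be a finite-dimensional $H$-module on which the $X_i$ are invertible. Then $D$ is a free $\C S_n$-module.
\end{lemma}

\begin{proof}
Let $\sigma\in S_n$, and suppose that $i,\sigma(i),\dots,\sigma^{d-1}(i)$ are distinct. Conjugation by $\xi_i\xi_{\sigma(i)}\cdots\xi_{\sigma^{d-1}(i)}$ takes $\sigma$ to $(-1)^{d-1}\xi_i^{-1}\xi_j\sigma$, where $j=\sigma^d(i)$. So on $D$ we have
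\begin{equation}\label{eq:conj}
\tr(\xi_i^{-1}\xi_j\sigma)=(-1)^{d-1}\tr(\sigma).
\end{equation}
The case $j=i$ shows that $\tr\sigma=0$ if $\sigma$ has a cycle of even length.

Let $\sigma'$ have a cycle $C$ of even length $d$, and let $i\in C$. The element $\sum_{j\notin C}X_j$ commutes with $\sigma'$ and $\xi_i$. Also $[\eta_i,X_j]=(\xi_i-\xi_j)s_{ij}$ for $j\neq i$. Using \eqref{eq:conj} for $\sigma=s_{ij}\sigma'$, we get
\[
0=\tr\Big[\xi_i^{-1}\eta_i\sigma',\sum_{j\notin C}X_j\Big]
=\sum_{j\notin C}\tr\big((1-\xi_i^{-1}\xi_j)s_{ij}\sigma'\big)=2\sum_{j\notin C}\tr(s_{ij}\sigma').
\]

Now let $\sigma\ne1$ have only odd cycles. Obtain $\sigma'$ by splitting a nontrivial cycle of $\sigma$ into a cycle $C$ and a fixed point. If $\sigma'$ fixes $j$, then $s_{ij}\sigma'$ is conjugate to $\sigma$. The other $s_{ij}\sigma'$ are nontrivial, and have fewer nontrivial cycles than $\sigma$. By induction, $\tr\sigma=0$.
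\end{proof}

\begin{lemma}\label{lem:odd}
Let $\mathcal B\subset\mathcal B'$ be finite-dimensional superalgebras with $\mathcal B'=\mathcal B+\mathcal B\theta$. Assume that $\theta$ is odd, that $\theta^2\in\mathcal B$, and that the supercommutator of $\theta$ with any element of $\mathcal B$ lies in $\mathcal B$. Then $\mathcal B$ and $\mathcal B'$ have the same number of simple modules.
\end{lemma}

\begin{proof}
Let $D'$ be a simple $\mathcal B'$-module, and $D\subset D'$ a simple $\mathcal B$-submodule. Then $D'=D+\theta D$. So all composition factors of $D'$ over $\mathcal B$ are isomorphic to $D$ up to parity. This defines a map $D'\mapsto D$. It is surjective, because $\mathcal B'$ is a faithful $\mathcal B$-module.

The module $\mathcal B'\otimes_{\mathcal B}D$ has length at most $2$ over $\mathcal B$. If it has two nonisomorphic simple quotients, then both restrict to $D$. Let $\theta_1\ne\theta_2$ be the two resulting actions of $\theta$ on $D$. Then $J=\theta_1-\theta_2$ supercommutes with $\mathcal B$, and $\theta_1J+J\theta_2=\theta_1^2-\theta_2^2=0$. So $J$ is an odd isomorphism between the two quotients. Hence the map is injective.
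\end{proof}

\subsection{Parabolic reduction}
\begin{proposition}\label{prop:red}
Suppose that $0$ is a root of $f_A$ at $p$ of multiplicity $n'<n$. If $n'=0$, then $\nu(p)=\chi(p)=1$. If $n'>0$, then $\nu(p)=\nu(p')$ and $\chi(p)=\chi(p')$ for some $p'\in\Spec Z_{n'}$.
\end{proposition}

\begin{proof}
Suppose first that $n'=0$. Then $p$ is free, so $\chi(p)=1$. By Lemma~\ref{lem:trace}, $e$ generates the unit ideal of $H/\mathfrak m_pH$. By Theorem~\ref{th:center}(3), this algebra is therefore Morita equivalent to the Clifford algebra of a possibly degenerate form. Such an algebra has exactly one simple module.

Now let $n'>0$. Put $I=\{1,\dots,n'\}$ and $J=\{n'+1,\dots,n\}$. We use subscripts $I$ and $J$ for the objects defined on these index sets. Let $\widehat{\mathcal Q}$ be the completion of $\mathcal Q=\C[t][X]^{S_n}$ at the image of $p$. By Hensel's lemma it is also a completion of $\mathcal Q_I\otimes_{\C[t]}\mathcal Q_J$.

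Let $f\in\widehat{\mathcal Q}\otimes_{\mathcal Q}\C[t][X]$ be the idempotent of the closed points at which $X_i=0$ exactly for $i\in I$. The distinct $S_n$-conjugates of $f$ are orthogonal and have sum $1$. So $\widehat H=\widehat{\mathcal Q}\otimes_{\mathcal Q}H$ is a matrix algebra over $\mathcal A=f\widehat Hf$. After inverting $\delta$ we have, for $i\in I$,
\[
f\eta_if=f\Big(\vartheta_i+\sum_{i'\in I\setminus\{i\}}\gamma_{ii'}s_{ii'}\Big),
\]
and similarly for $J$. The relations of Lemma~\ref{lem:loc} do not depend on the rank. Hence $\xi_i\mapsto f\xi_i$ and $\eta_i\mapsto f\eta_if$ define homomorphisms $H_I\to\mathcal A$ and $H_J\to\mathcal A$. Their images do not supercommute, but multiplication
\[
\widehat{\mathcal Q}\otimes_{\mathcal Q_I\otimes\mathcal Q_J}(H_I\otimes_{\C[t]}H_J)\longrightarrow\mathcal A
\]
is bijective, as one sees on associated graded modules.

The images of $Z_I$ and $Z_J$ consist of $S_I\times S_J$-invariant functions of the $X_i$ and $\vartheta_i^2$. So they are central. By Theorem~\ref{th:center}(2) and a comparison of symbols,
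\[
\widehat{\mathcal Q}\otimes_{\mathcal Q}Z\cong\widehat{\mathcal Q}\otimes_{\mathcal Q_I\otimes\mathcal Q_J}(Z_I\otimes_{\C[t]}Z_J).
\]
Let $(p',p'')$ be the pair of points corresponding to $p$. The point $p''$ is free, so $\Spec Z_J$ is smooth over the $t$-line there. By \cite{Ar} we obtain $\chi(p)=\chi(p')$.

We indicate reduction modulo $\mathfrak m_p$ by a bar. As a vector space, $\overline{\mathcal A}=\overline H_I\otimes\overline H_J$. By Lemma~\ref{lem:trace}, $\overline{\mathcal A}$ is Morita equivalent to
\[
e_J\overline{\mathcal A}e_J=\overline H_I\otimes e_J\overline H_Je_J .
\]
Near $p''$, the algebra $e_JH_Je_J$ is the Clifford algebra on a local basis $\theta_1,\dots,\theta_{2(n-n')}$ of $V_1$.

Each $\theta_l$ has the form $\sum_{j\in J}(\alpha_j\xi_j+\beta_j\vartheta_j)e_J$, with $\alpha_j,\beta_j$ rational functions on $\Spec R_J$. It commutes with $S_I$ and anticommutes with $\xi_i$ for $i\in I$. By Lemma~\ref{lem:loc},
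\[
\{\theta_l,f\eta_if\}=-2\sum_{j\in J}\beta_j\frac{X_i+X_j}{(X_i-X_j)^2}\,e_J\qquad(i\in I).
\]
The right side is a polynomial in $X_i$, times $e_J$, with coefficients in the total ring of fractions of the center. The left side is regular at $p$, and $e_J$ is part of a local basis of $e_JH_Je_J$. So this element lies in the span of $H_Ie_J$ over the local ring of the center at $p$.

It follows that $e_J\overline{\mathcal A}e_J$ is obtained from $\overline H_I$ by adjoining $\theta_1,\theta_2,\dots$ one at a time, and that each step satisfies the hypotheses of Lemma~\ref{lem:odd}. Therefore $\nu(p)=\nu(p')$.
\end{proof}

\subsection{The families}
The grading of $Z$ defines an action of $\C^*$ on $\M$ which preserves $t$. Since $\M$ is finite over $\Spec\mathcal P$, the fixed points are those at which $A$ and $B$ are nilpotent.

Fix $t=t_0$, and divide $H$ by the symmetric polynomials without constant term in the $X_i$ and in the $Y_i$. The quotient is a finite-dimensional graded algebra with a triangular decomposition, whose middle term is $\C S_n$. By the standard theory of such algebras (\cite{HN}, cf.\ \cite{Gor}), its simple modules are in bijection with those of the middle term. We denote them by $D(\lambda)$, for $\lambda\vdash n$. The module $D(\lambda)$ is graded, and its lowest component is the Specht module of $\lambda$, killed by the $\eta_i$. Let $p_\lambda(t_0)\in\M$ be its central character. These are all the fixed points over $t_0$.

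\begin{theorem}\label{th:fam}
We have $p_\lambda(t_0)=p_\mu(t_0)$ if and only if the multisets $\{(t_0+2c(\square))^2\}$ of $\lambda$ and $\mu$ coincide. Moreover, $\nu(p)=\chi(p)$ at every fixed point $p$.
\end{theorem}

\begin{proof}
The symbol of $\sum_i\zeta_i^{2l}$ is $\pm\sum_iX_i^lY_i^l$. By Lemma~\ref{lem:zeta} and Theorem~\ref{th:center}(2), $Z$ is generated by $t$, these elements, and homogeneous elements of nonzero degree. The latter act on $D(\lambda)$ by zero. On the lowest component, $\zeta_i-t_0/2$ acts as the $i$th Jucys-Murphy element. So $\sum_i\zeta_i^{2l}$ acts by $\sum_{\square\in\lambda}(t_0/2+c(\square))^{2l}$. This proves the first statement, and shows that $p_\lambda(t)$ depends polynomially on $t$.

For $t\notin\Z$ the number $(t+2c)^2$ determines the integer $c$. A partition is determined by its contents, so the points $p_\lambda(t)$ are then distinct.

Let $p$ be a fixed point. Form its closed Milnor fiber using a ball invariant under the circle $S^1\subset\C^*$. Its Euler characteristic equals that of its $S^1$-fixed set. That set has one point $p_\lambda(t)$ for each $\lambda$ with $p_\lambda(t_0)=p$. Hence $\chi(p)=\nu(p)$.
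\end{proof}

We call the fibers of $\lambda\mapsto p_\lambda(t_0)$ the \emph{families}. Transposing partitions changes the sign of $t_0$, so let $t_0=r\in\Z_+$. Put
\[
S(\lambda)=\Big\{\lambda_i-i+\tfrac{r+1}2\ \Big|\ i\ge1\Big\}\subset\Z+\tfrac{r+1}2 .
\]
Let $a(\lambda)$ be the number of $x\in\Z+\frac{r+1}2$ such that neither $x$ nor $-x$ lies in $S(\lambda)$.

\begin{lemma}\label{lem:comb}
The family of $\lambda$ has $\binom{a+\lfloor r/2\rfloor}{\lfloor a/2\rfloor}$ members, where $a=a(\lambda)$. Every $a\ge2$ such that $a(a+r)$ is even and at most $2n$ occurs for some $\lambda\vdash n$.
\end{lemma}

\begin{proof}
Write $S=S(\lambda)$. For $x>0$ put $g(x)=1_S(x)-1_S(-x)$. Adding a box with $r/2+c(\square)=x_0$ moves an element of $S$ from $x_0-\frac12$ to $x_0+\frac12$. The resulting change of $g$ depends only on $|x_0|$, and the changes for different $|x_0|$ are linearly independent. So by Theorem~\ref{th:fam}, two partitions lie in the same family exactly when they have the same function $g$.

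Among the $x>0$ with $g(x)=0$, let $k_+$ have both $\pm x$ in $S$, and let $k$ have neither. The sets $S$ which come from partitions are characterized by the charge condition
\[
k_+-k+1_S(0)=\lceil r/2\rceil .
\]
So $g$ determines $k_+$, $k$ and $1_S(0)$, and the family has $\binom{k_++k}{k}$ members. From the definition of $a$ we get $k=\lfloor a/2\rfloor$ and $k_++k=a+\lfloor r/2\rfloor$.

For the last statement, take $\lfloor(a+r)/2\rfloor$ rows of length $a$, followed by a row of length $a/2$ if $a+r$ is odd. This partition has size $a(a+r)/2$ and invariant $a$. Lengthening its first row does not change the invariant.
\end{proof}

\subsection{The number of simple modules}
\begin{theorem}\label{th:count}
We have $\nu(p)=\chi(p)$ for every $p\in\M$.
\end{theorem}

\begin{proof}
We use induction on $n$. If $A$ is not nilpotent at $p$, apply Proposition~\ref{prop:red}. If $B$ is not nilpotent, apply $\iota$ first. Otherwise $p$ is a fixed point, and Theorem~\ref{th:fam} applies.
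\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:iso} we may work with $H$. Part (1) is Theorem~\ref{th:center}(2).

At a point of type $a$ we have $\chi(p)=\chi_{a,r}>1$. As $\M$ is flat over the $t$-line, such a point is singular on $\M_t$. So the smooth points of $\M_t$ are exactly the free ones. Theorem~\ref{th:local} now gives the local structure in (2). Part (3) follows from Theorem~\ref{th:count} and Corollary~\ref{cor:local}, and part (4) is Theorem~\ref{th:fam}.

Finally, $\chi_{a,r}$ increases strictly with $a$. By Lemma~\ref{lem:comb}, the point $p_\lambda(r)$ therefore has type $a(\lambda)$ whenever $a(\lambda)\ge2$. So all the types listed in (2) occur.
\end{proof}

\begin{corollary}
Over the smooth locus of $\M_t$, the algebra $\dahc_{B_n}$ is Morita equivalent to the Clifford algebra of $V_1$ with the form $\frac12\omega(m,zm)$.
\end{corollary}

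\begin{proof}
At a smooth point $eHe$ has a nonzero fiber, so $e$ does not kill the unique simple module. Hence $HeH=H$ over the smooth locus, and Theorem~\ref{th:center}(3) applies.
\end{proof}

\section{The algebra of type $D_n$}\label{sec:D}

By the PBW theorem of \cite{KW2}, $\dahc_{D_n}(u)$ is the subalgebra of $\dahc_{B_n}(u,0)$ generated by the $x_i,y_i,c_i$ and the Weyl group of type $D_n$. It is the fixed algebra of the involution which sends each $\tau_i$ to $-\tau_i$ and fixes the $x_i,y_i,c_i$ and $S_n$.

\begin{theorem}
Let $u\ne0$. The even center of $\dahc_{D_n}(u)$ is
\[
\C[\M_0][\pi]/(\pi^2-y_1^2\cdots y_n^2),\qquad \pi=y_1\cdots y_n .
\]
The simple modules on which the $x_i^2$ and $y_i$ act nilpotently are the constituents of the restrictions of the type $B$ modules indexed by $\lambda\vdash n$. Constituents coming from $\lambda$ and $\mu$ have the same central character if and only if the multisets $\{|c(\square)|\}$ of $\lambda$ and $\mu$ coincide.
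\end{theorem}

\begin{proof}
The involution acts trivially on $\gr\C[\M_0]=\C[x^2,y^2]^{S_n}$, hence on $\C[\M_0]$. So $\C[\M_0]$ is central in $\dahc_{D_n}$. The element $\pi$ is central by \cite{KW2}. The even center of $\gr\dahc_{D_n}$ is $\C[x^2,y^2]^{S_n}\oplus\pi\,\C[x^2,y^2]^{S_n}$, which proves the first statement.

By induction and restriction, every simple module of type $D$ occurs in a simple module of type $B$ with the same character on $\C[\M_0]$. At the fixed points we have $\pi=0$. The rest follows from Theorem~\ref{th:fam} with $t_0=0$.
\end{proof}

\section{Appendix: deferred proofs}\label{sec:app}

\subsection{Proof of Proposition~\ref{prop:iso}}
The elements $d_i=\sqrt{-1}\,c_i\tau_i$ and the $c_i$ generate a copy of $\Cl_{2n}$. Put
\[
\xi_i=c_ix_i,\qquad\eta_i=-\frac{\sqrt{-1}}{2u}\,d_iy_i,\qquad
\tilde s_{ij}=-\frac{\sqrt{-1}}2(c_i-c_j)(d_i-d_j)s_{ij}.
\]
The $\xi_i$ and $\eta_i$ anticommute with all $c_j$ and $d_j$. For $i\ne j$ we have $\{\xi_i,\xi_j\}=\{\eta_i,\eta_j\}=0$. Conjugation by $(c_i-c_j)(d_i-d_j)$ acts on $\Cl_{2n}$ as $s_{ij}$ does. So the $\tilde s_{ij}$ commute with $\Cl_{2n}$. They are involutions, and they conjugate one another and the $\xi_l,\eta_l$ as transpositions do. Thus they define an action of $S_n$.

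Using $\tau_i\tau_j=c_ic_jd_id_j$, the relations of $\dahc_{B_n}$ become
\begin{align*}
[y_j,x_i]&=u(1-c_ic_j)(1+d_id_j)s_{ij},\\
[y_i,x_i]&=-u\sum_{k\ne i}(1-c_ic_k)(1-d_id_k)s_{ik}-\sqrt2\,v\tau_i .
\end{align*}
For all $i,j$ we have $\{d_jy_j,c_ix_i\}=d_jc_i[y_j,x_i]$. It follows that $\{\eta_j,\xi_i\}=\tilde s_{ij}$ for $j\ne i$, and $\{\eta_i,\xi_i\}=t_0+\sum_{k\ne i}\tilde s_{ik}$.

We obtain a homomorphism from $\Cl_{2n}\otimes H/(t-t_0)$. It maps $\Cl_{2n}\otimes\C S_n$ onto $\Cl_n\rtimes\C W$, and these have the same dimension. The monomials $\xi^\alpha\sigma\eta^\beta$ span $H$. By the PBW theorem for $\dahc_{B_n}$, their images form a basis over $\Cl_{2n}$. This holds for every $t_0$, and the proposition follows.

\subsection{Proof of Lemma~\ref{lem:loc}}
The anticommutator $\{\gamma_{ij}s_{ij},\xi_l\}$ equals $s_{ij}$ for $l\in\{i,j\}$, and vanishes otherwise. This gives the formulas for $\{\vartheta_i,\xi_j\}$. In particular the $\vartheta_i$ lie in the centralizer $\mathcal C$ of $X_1,\dots,X_n$. The sum $\sum_\sigma\mathcal C\sigma$ is direct, because $H$ is a free left $\C[X]$-module. For $i\ne j$, the component of $\sigma=1$ in $\{\eta_i,\eta_j\}=0$ reads $\{\vartheta_i,\vartheta_j\}+2\gamma_{ij}^2=0$. Finally, $\gamma_{ij}^2=(X_i+X_j)/(X_i-X_j)^2$.

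\subsection{Proof of Lemma~\ref{lem:z}}
We have $\eta_ie=(\vartheta_i+\sum_j\gamma_{ij})e=(b_i+\rho_i\xi_i)e$. So $he=\sum_i(\xi_ib_i+\rho_iX_i)e$, and
\[
zm=\sum_i\big(\xi_i\{b_i,m\}-\{\xi_i,m\}b_i\big).
\]
This implies $\omega(m,zm')=\{m,m'\}$. By Lemma~\ref{lem:loc} we have $\{b_i,\xi_i\}=t$, and for $i\ne j$,
\begin{align*}
\{b_i,\xi_j\}&=-\frac{2X_j}{X_i-X_j},\\
\{b_i,b_j\}&=-\frac{2(X_i+X_j)}{(X_i-X_j)^2}+\sum_{l\ne i,j}\frac{2X_l}{(X_i-X_l)(X_j-X_l)}
=\frac{2(\rho_jX_j-\rho_iX_i)}{X_i-X_j}.
\end{align*}
Substitution gives \eqref{eq:z1} and \eqref{eq:z2}.

\subsection{Proof of Lemma~\ref{lem:zeta}}
For $i\ne j$ we have $[\xi_i\eta_i,\xi_j]=\xi_is_{ij}$ and $[\xi_i\eta_i,\eta_j]=-s_{ij}\eta_i$. Hence $[\xi_i\eta_i,\xi_j\eta_j]=(\xi_i\eta_i-\xi_j\eta_j)s_{ij}$, which implies that the $\zeta_i$ commute. Together with $S_n$ they satisfy the relations of the degenerate affine Hecke algebra. So symmetric polynomials in the $\zeta_i$ commute with $S_n$.

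Let $\sigma$ be the cycle $i\mapsto i+1$. We have
\[
\sigma\zeta_i\sigma^{-1}=\zeta_{i+1}-s_{1,i+1}\quad(i<n),\qquad \sigma\zeta_n\sigma^{-1}=\eta_1\xi_1-t/2 .
\]
It follows that $(\xi_1\sigma)\zeta_i=\zeta_{i+1}(\xi_1\sigma)$ for $i<n$, and $(\xi_1\sigma)\zeta_n=-\zeta_1(\xi_1\sigma)$. A symmetric polynomial in the $\zeta_i^2$ therefore commutes with $\xi_1$. It also commutes with $\xi_1\eta_1=t/2-\zeta_1$. Since $\xi_1$ is not a zero divisor, it commutes with $\eta_1$.

\subsection{Proof of Lemma~\ref{lem:finite}}
Replace $t-1$ by $t-u$ in the definition of $\Lambda$, with a new variable $u$. The equations are then homogeneous, with $A,B$ of degree $1$, with $t,u$ of degree $2$, and with $w$ of degree $0$. The invariants are generated by $t,u$, the traces of words on $V_0$ and $V_1$, and the functions $\langle\alpha\rangle=\omega(w,\alpha w)$. Those of degree $0$ are constant. It suffices to show that all invariants of positive degree vanish when $t=u=0$ and $A,B$ are nilpotent.

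We prove $\langle\alpha\rangle=0$ by induction on the length $l$ of $\alpha$, which we may take to be even and positive. We have $AB+BA=w\wedge ABw$. So by induction, $\langle\alpha\rangle$ changes sign when two adjacent letters $A,B$ are exchanged. It also changes sign when $\alpha$ is reversed. Hence $\langle A^{2i}B^{2j}\rangle=0$ in length $l$.

For $s\in\C$ put $F=(A\Pi+sB)^{l-2}$. Then $\tr(F[A\Pi,B])=0$, while $[A\Pi,B]=-(w\wedge ABw)\Pi$. This gives $\langle BAF\rangle=\langle FAB\rangle$. Taking the coefficient of $s^{2j}$, we find $\langle A^{2i}B^{2j}AB\rangle=0$ in length $l$. The induction is complete.

Thus $V'$ is isotropic. On the subquotients of $V'\subset(V')^\perp\subset V$, the operators $A$ and $B$ anticommute and are nilpotent. So all nonempty words have trace zero.

\subsection{Proof of Lemma~\ref{lem:wedge}}
Let $\mathcal F_l$ be the span of the even operators $\alpha w\wedge\beta w$, where $\alpha,\beta$ are words of total length at most $l$. Then $\mathcal F_0=0$. We consider total length $l\ge2$, and compute modulo $\mathcal F_{l-2}$ and the images under $d\Phi$ of the allowed variations. Note that $\omega(w,\beta w)\ne0$ requires $\beta$ to have length at least $2$.

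First, the letters anticommute. Indeed,
\[
(AB+BA)\beta w=\Lambda\beta w+\omega(ABw,\beta w)w-\omega(w,\beta w)ABw
\]
only involves words that are shorter than $AB\beta$ by at least $2$.

Next, take $\dot B=\alpha w\wedge\beta w$ of total length $l-1$. Then $d\Phi=\{A,\dot B\}-w\wedge A\dot Bw$, and the last term lies in $\mathcal F_{l-2}$. By \eqref{eq:wedge} we get $A\alpha w\wedge\beta w\equiv-\alpha w\wedge A\beta w$. The variation $\dot A=\alpha w\wedge\beta w$ gives the same rule for $B$. Here the extra term $w\wedge\dot ABw$ again lies in $\mathcal F_{l-2}$.

So we only need to treat $w\wedge Fw$ and $w\wedge ABFw$, where $F=A^{2i}B^{2j}$. Moving the letters across gives $w\wedge Fw\equiv Fw\wedge w$, so this element is congruent to $0$. The variation $\dot w=Fw$ gives
\[
d\Phi=-Fw\wedge ABw-w\wedge ABFw\equiv-2\,w\wedge ABFw .
\]
The lemma follows by induction on $l$.

\subsection{Proof of Lemma~\ref{lem:chart}}
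Each generalized eigenspace of $A^2$ is the sum of an even and an odd symplectic plane. A self-adjoint operator on a symplectic plane is scalar. So $A^2=X_i$ on the $i$th eigenspace. The operators $B_{ii}^2$ and $\{A,B_{ii}\}$ have supertrace zero, so they are scalars as well.

Let $g_i$ be the components of $Bw$. The diagonal blocks of $\Phi=0$ say that $\{A,B_{ii}\}=t$ and $\omega(g_i,Aw_i)=1$. In particular $w_i,Ag_i,Aw_i,g_i$ form a basis of the $i$th eigenspace, and all points of $\M^\circ$ are free.

Put $\Theta=w\wedge ABw$. For $i\ne j$, the equation $\{A,B_{ij}\}=\Theta_{ij}$ is equivalent to $(X_i-X_j)B_{ij}=[A,\Theta]_{ij}$. So $(X_i-X_j)B_{ij}$ sends
\[
w_j\mapsto Aw_i,\qquad Aw_j\mapsto-X_jw_i,\qquad g_j\mapsto-Ag_i,\qquad Ag_j\mapsto X_ig_i .
\]
It follows that $g_i=b_i+\rho_iAw_i$ and $\omega(b_i,Aw_i)=1$. The block $B_{ii}$ sends
\[
w_i\mapsto b_i,\qquad b_i\mapsto q_iw_i,\qquad Aw_i\mapsto tw_i-Ab_i,\qquad Ab_i\mapsto tb_i-q_iAw_i .
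\]

Conversely, for any point of $\Spec R$ these formulas define self-adjoint operators $A,B$ with $Bw=\sum_ig_i$ and $\Phi=0$. We obtain a bijective morphism $\Spec R^{S_n}\to\M^\circ$. It is an isomorphism, because $\M^\circ$ is smooth by Theorem~\ref{th:local}. This proves (1).

Computing $2AB-t$ on $Aw_j$ and $b_j$ from the two lists gives \eqref{eq:z1} and \eqref{eq:z2}, which proves (2). The blocks $B_{ij}$ with $i\ne j$ do not involve the $q_l$, and they preserve the span of the vectors $w_l,Aw_l$. So they stay bounded under the rescaling, and (3) follows from the formulas for $B_{ii}$.

\end{document}
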